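\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Arr}{\mathsf{Arr}}
\newcommand{\es}{\varnothing}
\newcommand{\corner}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the invariance\\ of the higher Hopf formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}

\begin{abstract}
\noindent
The higher Hopf formulae in a semi-abelian category are shown to be independent of the chosen presentation by means of a single homotopy, obtained by rotating the directions of the cube. The argument applies to every class of extensions and every strongly Birkhoff subcategory, and the resulting isomorphism is canonical.
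\end{abstract}

\section{Introduction}

To a free presentation $p\colon P\to A$ of a group, Hopf \cite{Hopf} attached the quotient
\[
\frac{[P,P]\cap K[p]}{[K[p],P]},
\]
which turns out to depend on $A$ alone. There is a classical way of seeing this in a few lines. Let $q\colon Q\to A$ be a second presentation and let $f,g\colon P\to Q$ be homomorphisms over $A$. Together they map $P$ into the kernel pair $R[q]$. For $x\in[P,P]$, both $(gx,fx)$ and $(gx,gx)$ therefore belong to the derived subgroup of $R[q]$, and so does $(1,f(x)g(x)^{-1})$. But $(1,y)$ belongs to this subgroup precisely when $y\in[K[q],Q]$. Thus $f$ and $g$ induce the same map of quotients, and the invariance follows. A categorical account of such arguments is given in \cite{EverVdL}.

Brown and Ellis \cite{BE} found formulae for the higher homology groups, in which $p$ is replaced by an $n$-dimensional cube. Donadze, Inassaridze and Porter \cite{DIP} derived them algebraically from multiple \v{C}ech complexes. Everaert, Gran and Van der Linden \cite{EGV} carried them over to semi-abelian categories. There the invariance is a by-product of a comparison with cotriple homology, so that a suitable cotriple has to exist.

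Everaert \cite[Theorem~5.10]{Ev} removed this restriction, and proved the invariance for an arbitrary class of extensions and an arbitrary strongly Birkhoff subcategory. He first shows that higher extensions and their centralizations are symmetric in the directions of the cube, and next that they may be computed one dimension lower in the category of arrows. He then compares two presentations with a third, by an induction on $n$ in which the ambient category varies and which starts from the case $n=1$ of \cite{EverVdL}. The formulae have since been related to satellites \cite{GVdL}, to higher fundamental groups \cite{Duckerts} and, through spectral sequences, to \v{C}ech derived functors \cite{AV}. As far as we know, \cite{Ev} has remained the reference for a direct proof.

Our aim is to show that the argument of the first paragraph works for every $n$, with one additional idea. The kernel pair is replaced by the iterated kernel pair $\square Q$, whose elements are families indexed by the vertices of an $n$-cube. The denominator of the Hopf formula consists of those $y$ for which $(0,\dots,0,y)$ lies in $[\square Q]$, where $[\cdot]$ plays the role of the derived subgroup. A homotopy between two morphisms of presentations $f,g\colon P\to Q$ now has $2^n$ components, and it is not clear how to control the $2^n-2$ intermediate ones. So we do not compare $f$ with $g$. We compare each of them with a map $u$ which \emph{permutes the $n$ directions cyclically}. Every intermediate component then misses one direction of $P$, and hence vanishes on the numerator. For $x$ in the numerator, this leaves us with
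\[
(ux,0,\dots,0,fx)\in[\square Q]\qquad\text{and}\qquad (ux,0,\dots,0,gx)\in[\square Q],
\]
so that $fx$ and $gx$ agree modulo the denominator.

We obtain in this way Everaert's theorem in its full generality (Theorem~\ref{main}). The proof needs no symmetry theorems, no centralization in arrow categories beyond the definition of the denominator, no third presentation and no separate treatment of $n=1$. From \cite{Ev} we take only the definitions.

Several ingredients have been used before. Lemma~\ref{filling} is a weak form of the description of higher extensions by limits in \cite[Proposition~1.16]{EGoeVdL}. The object $\square Q$ is the object of ``diamonds'' of Rodelo and Van der Linden \cite{RVdL}, and reading off a higher commutator from one vertex of a cube is familiar in universal algebra \cite{Oprsal}. Lifting one vertex at a time, in order to build a homotopy with values in iterated kernel pairs, is in the spirit of the \v{C}ech method of \cite{DIP}. We have not found the cyclic permutation in the literature.

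We end this introduction with some conventions. Throughout, $\Ac$ is a semi-abelian category \cite{JMT}. We write $K[f]$ for the kernel of an arrow $f$, and $R[f]$ for its kernel pair, with projections $\pi_1$ and $\pi_2$. An \emph{element} $x\in X$ is an arrow with codomain $X$, and it belongs to a subobject of $X$ when it factors through that subobject. Every object that we describe by its elements is a finite limit.

Apart from the existence of a zero object, finite limits and cokernels, we use one property of $\Ac$. Every arrow $z$ factors as a regular epimorphism followed by a monomorphism, and that regular epimorphism is the cokernel of the kernel of $z$ \cite{Bourn}. Consequently, for arrows $z$ and $w$ with the same domain,
\begin{equation}\label{normal}
\text{if $w$ vanishes on $K[z]$, then $zx=zy$ implies $wx=wy$.}
\end{equation}

\section{Higher extensions}

We fix a class $\Ec$ of arrows of $\Ac$, called \emph{extensions}, and denote by $\Ec^-$ the class of their domains and codomains. We assume that extensions are closed under composition, and that the pullback of an extension along an arrow with domain in $\Ec^-$ is an extension. These are among the axioms for a class of extensions in \cite[Definition~1.1]{Ev}; the others will not be needed. An object $X$ is \emph{projective} if, for every extension $Y\to Z$, every arrow $X\to Z$ lifts to $Y$.

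Put $n=\{0,\dots,n-1\}$. An \emph{$n$-fold arrow} $Q$ is a contravariant functor from the poset of subsets of $n$ to $\Ac$. It has vertices $Q_S$ and structure maps $Q_S\to Q_T$ for $T\subseteq S$. We write $q_i$ for the structure map $Q_n\to Q_{n\setminus\{i\}}$, and simply $q$ for a structure map whose domain and codomain are clear. With natural transformations as morphisms, the $n$-fold arrows form a category $\Arr^n\Ac$. For $n\geq1$, we identify $Q$ with the morphism
\[
(Q_{S\cup\{n-1\}})_{S\subseteq n-1}\longrightarrow (Q_S)_{S\subseteq n-1}
\]
of $\Arr^{n-1}\Ac$, and we denote the kernel pair of this morphism by $RQ$. It is an $(n-1)$-fold arrow whose initial vertex is $R[q_{n-1}]$. For $n\geq 2$, a second such identification turns $Q$ into a square in $\Arr^{n-2}\Ac$.

\begin{definition}\label{extension}
A \emph{$0$-fold extension} is an object in $\Ec^-$, and a \emph{$1$-fold extension} is an arrow in $\Ec$. For $n\geq2$, an $n$-fold arrow is an \emph{$n$-fold extension} if the four sides of the corresponding square, as well as its comparison arrow to the pullback, are $(n-1)$-fold extensions.
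\end{definition}

\begin{remark}\label{welldefined}
If $Q$ is an $n$-fold extension and $n\geq 1$, then $RQ$ is an $(n-1)$-fold extension. This standard fact is needed in order to write down the Hopf formulae at all. For completeness, we recall why it holds (cf.\ \cite[Proposition~3.5]{EGV}).

It suffices to see that our two assumptions on $\Ec$ pass from each dimension to the next. Let $f\colon a\to b$ and $g\colon b\to c$ be double extensions, where $a\colon A_1\to A_0$ and so on, with comparison arrows $r_f$ and $r_g$. The comparison arrow of $gf$ is $r_f$ followed by the pullback of $r_g$ along $A_0\times_{C_0}C_1\to B_0\times_{C_0}C_1$. Next, pull back $f$ along a morphism $d\to b$, where $d$ is an extension. Three sides of the resulting square are $d$ and pullbacks of $f_0$ and $f_1$. Its comparison arrow is the pullback of $r_f$ along $A_0\times_{B_0}D_1\to A_0\times_{B_0}B_1$, and its fourth side is this comparison arrow followed by a pullback of $d$. All these arrows are extensions.
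\end{remark}

The property of higher extensions on which the proof rests is the following.

\begin{lemma}\label{filling}
Let $Q$ be an $n$-fold extension, $S\subseteq n$ a non-empty subset and $X$ a projective object. Let $(x_T\colon X\to Q_T)_{T\subsetneq S}$ be a family of arrows compatible with the structure maps. Then there is an arrow $x_S\colon X\to Q_S$ such that $qx_S=x_T$ for all $T\subsetneq S$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$ this is the definition of projectivity. Let $n\geq2$ and put $i=n-2$ and $j=n-1$. If $S$ omits $i$ or $j$, we apply the induction hypothesis to the side of the square which omits that direction.

Otherwise $S=U\cup\{i,j\}$ with $U\subseteq n-2$. The comparison arrow is the $(n-1)$-fold extension $Q'$ given by
\[
Q'_T=Q_{T\cup\{i\}}\times_{Q_T}Q_{T\cup\{j\}},\qquad Q'_{T\cup\{i\}}=Q_{T\cup\{i,j\}}\qquad (T\subseteq n-2).
\]
The arrows $(x_{T\cup\{i\}},x_{T\cup\{j\}})$ for $T\subseteq U$ and $x_{T\cup\{i,j\}}$ for $T\subsetneq U$ form a compatible family for $Q'$, indexed by the proper subsets of $U\cup\{i\}$. The induction hypothesis provides the required arrow $X\to Q'_{U\cup\{i\}}=Q_S$.
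\end{proof}

\section{Centralization of higher extensions}

Let $\Bc$ be a \emph{strongly $\Ec$-Birkhoff} subcategory: a full replete reflective subcategory of the full subcategory on $\Ec^-$, such that the naturality square of the unit $\eta$ at any extension is a double extension. For $X\in\Ec^-$, put $[X]=K[\eta_X]$. All we shall use is that $[X]$ is a subobject of $X$, and that
\begin{equation}\label{natural}
\text{every arrow $X\to Y$ with $X,Y\in\Ec^-$ carries $[X]$ into $[Y]$.}
\end{equation}

An $n$-fold extension $Q$ is centralized by dividing a subobject $[Q]_n$ out of $Q_n$. This subobject is constructed recursively in \cite[Section~2]{Ev}, following \cite{EGV}. One starts from $[Q]_0=[Q]$. For $n\geq1$, one takes the kernel of the restriction to $[RQ]_{n-1}$ of $\pi_1\colon R[q_{n-1}]\to Q_n$, and embeds it in $Q_n$ by means of $\pi_2$. In terms of elements $x\in Q_n$, the recursion reads
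\begin{equation}\label{recursion}
x\in[Q]_n\quad\Longleftrightarrow\quad (0,x)\in[RQ]_{n-1}.
\end{equation}
Let us unwind it.

\begin{definition}
For an $n$-fold arrow $Q$, we denote by $\square Q$ the object of all families $(x_J)_{J\subseteq n}$ of elements of $Q_n$ such that
\[
q_ix_J=q_ix_{J\cup\{i\}}\qquad\text{whenever } i\notin J.
\]
For $n\geq1$ and $a,b\in Q_n$, we write $\corner ab$ for the family with $x_\es=a$, with $x_n=b$, and with $x_J=0$ for every other $J$.
\end{definition}

\begin{lemma}\label{closed}
Let $Q$ be an $n$-fold extension, $n\geq1$. Then $\square Q\in\Ec^-$, and an element $x\in Q_n$ belongs to $[Q]_n$ if and only if $\corner 0x\in[\square Q]$.
\end{lemma}

\begin{proof}
Group the members of a family into the pairs $(x_J,x_{J\cup\{n-1\}})$, where $J\subseteq n-1$. The conditions for $i=n-1$ say that these pairs lie in $R[q_{n-1}]$, and the remaining conditions say that they form an element of $\square RQ$. Hence $\square Q=\square RQ$. For $n=1$ this object is $R[q_0]\in\Ec^-$, and the second claim is \eqref{recursion}. For $n\geq2$ the family $\corner0x$ corresponds to $\corner0{(0,x)}$, so both claims follow by induction from \eqref{recursion}.
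\end{proof}

The numerator of the Hopf formula is
\[
NQ=[Q_n]\cap\bigcap_{i=0}^{n-1}K[q_i].
\]
If $\corner0x\in[\square Q]$, then $q_ix=0$ for all $i$ by the definition of $\square Q$, and $x\in[Q_n]$ by \eqref{natural} applied to the last projection. Thus $[Q]_n\subseteq NQ$.

\begin{definition}
For $n\geq 1$, the \emph{$n$-th Hopf formula} of an $n$-fold extension $Q$ is the cokernel of this inclusion:
\[
\Delta_nQ=\frac{[Q_n]\cap\bigcap_{i=0}^{n-1}K[q_i]}{[Q]_n}.
\]
\end{definition}

A morphism $f\colon P\to Q$ of $n$-fold extensions induces an arrow $\square P\to\square Q$, which applies $f_n$ to each member of a family. By \eqref{natural} and Lemma~\ref{closed}, $f_n$ carries $NP$ into $NQ$ and $[P]_n$ into $[Q]_n$. So $\Delta_n$ is a functor.

\section{Twisted liftings}

Let $n\geq1$. An \emph{$n$-fold presentation} of an object $A$ is an $n$-fold extension $P$ such that $P_\es=A$ and $P_S$ is projective for all $S\neq\es$. In this section we fix an $n$-fold presentation $P$ and an $n$-fold extension $Q$.

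Let $s$ be the cyclic permutation $i\mapsto i+1 \pmod n$ of the set $n$. Let $\Lambda$ be the set of pairs $(J,L)$ of disjoint subsets of $n$, ordered by inclusion in both components.

\begin{definition}
A \emph{twisted lifting} on a down-closed subset $D$ of $\Lambda$ is a family of arrows
\[
h_{J,L}\colon P_{J\cup s(L)}\longrightarrow Q_{J\cup L},\qquad (J,L)\in D,
\]
such that $q\,h_{J,L}=h_{J',L'}\,p$ whenever $(J',L')\leq(J,L)$.
\end{definition}

A twisted lifting on the pairs $(J,\es)$ is the same thing as a morphism $P\to Q$. On the pairs $(\es,L)$, it is a morphism which rotates the directions.

\begin{lemma}\label{extend}
A twisted lifting on a non-empty down-closed subset $D$ extends to $\Lambda$.
\end{lemma}

\begin{proof}
It suffices to extend it to a pair $(J,L)$ which is minimal outside $D$. This pair is not $(\es,\es)$, so $S=J\cup L$ is non-empty and $X=P_{J\cup s(L)}$ is projective. The pairs strictly below $(J,L)$ are the pairs $(J\cap T,L\cap T)$ with $T\subsetneq S$. The arrows $h_{J\cap T,L\cap T}\,p\colon X\to Q_T$ form a compatible family, and Lemma~\ref{filling} provides $h_{J,L}$.
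\end{proof}

The next lemma is the reason for the twist. Note that $h_{\es,n}$ and $h_{n,\es}$ are both arrows $P_n\to Q_n$.

\begin{lemma}\label{homotopy}
If $h$ is a twisted lifting on $\Lambda$ and $x\in NP$, then
\[
\corner{h_{\es,n}\,x}{h_{n,\es}\,x}\in[\square Q].
\]
\end{lemma}

\begin{proof}
For $J\subseteq n$, let $H_J$ be the composite
\[
P_n\xrightarrow{\ p\ }P_{J\cup s(n\setminus J)}\xrightarrow{\ h_{J,n\setminus J}\ }Q_n.
\]
If $i\notin J$, then $q_iH_J$ and $q_iH_{J\cup\{i\}}$ are both equal to $h_{J,\,n\setminus(J\cup\{i\})}\,p$. The $H_J$ therefore define an arrow $H\colon P_n\to\square Q$. Since $x\in[P_n]$, we have $Hx\in[\square Q]$ by \eqref{natural}.

Suppose that $J$ is neither $\es$ nor $n$. As $s$ is cyclic, there is a $j\in J$ with $s(j)\notin J$. Then $s(j)$ lies neither in $J$ nor in $s(n\setminus J)$. Hence $H_J$ factors through $p_{s(j)}$, and $H_Jx=0$.
\end{proof}

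\section{The higher Hopf formulae}

\begin{proposition}\label{comparison}
Let $P$ be an $n$-fold presentation and $Q$ an $n$-fold extension, $n\geq1$. Every arrow $\alpha\colon P_\es\to Q_\es$ is the $\es$-component of a morphism $f\colon P\to Q$, and $\Delta_nf$ depends only on $\alpha$.
\end{proposition}

\begin{proof}
The arrow $\alpha$ is a twisted lifting on $\{(\es,\es)\}$. Extending it to $\Lambda$ by Lemma~\ref{extend} and restricting to the pairs $(J,\es)$, we obtain $f$.

Now let $f$ and $g$ be any two morphisms with $f_\es=g_\es=\alpha$. Extend $f$ to a twisted lifting $h$ on $\Lambda$, and put $u=h_{\es,n}$. The arrows $g_J$ at $(J,\es)$ and $h_{\es,L}$ at $(\es,L)$ form a twisted lifting on the pairs with an empty component. Extend this one to $\Lambda$ as well. Let $x$ be the inclusion $NP\to P_n$. Lemma~\ref{homotopy}, applied to the two liftings, gives
\begin{equation}\label{two}
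\corner{ux}{f_nx}\in[\square Q]\qquad\text{and}\qquad\corner{ux}{g_nx}\in[\square Q].
\end{equation}

Consider the object
\[
Z=\{(a,b)\in Q_n\times NQ\mid\corner ab\in[\square Q]\}.
\]
Let $z\colon Z\to Q_n$ be its first projection, and let $w\colon Z\to\Delta_nQ$ be its second projection followed by the quotient map. By Lemma~\ref{closed}, $K[z]$ consists of the pairs $(0,b)$ with $b\in[Q]_n$, so $w$ vanishes on $K[z]$. By \eqref{two}, $(ux,f_nx)$ and $(ux,g_nx)$ are elements of $Z$. They have the same image under $z$, and hence under $w$, by \eqref{normal}. This says that $\Delta_nf$ and $\Delta_ng$ have the same composite with the epimorphism $NP\to\Delta_nP$, so they are equal.
\end{proof}

\begin{theorem}\label{main}
Let $\Ac$ be a semi-abelian category, $\Ec$ a class of extensions in $\Ac$ and $\Bc$ a strongly $\Ec$-Birkhoff subcategory. For every $n\geq1$ and any two $n$-fold presentations $P$ and $Q$ of an object $A\in\Ec^-$, there is a canonical isomorphism $\Delta_nP\cong\Delta_nQ$.
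\end{theorem}

\begin{proof}
By Proposition~\ref{comparison}, there are morphisms $f\colon P\to Q$ and $g\colon Q\to P$ over $1_A$, and $\Delta_nf$ does not depend on the choice of $f$. By the same proposition, $\Delta_n(gf)=\Delta_n1_P$ and $\Delta_n(fg)=\Delta_n1_Q$. Hence $\Delta_nf$ is invertible.
\end{proof}

\begin{example}
Take groups, abelianization and $n=2$. The two intermediate components of the homotopy $H$ factor through $P_{\{0\}}$ and $P_{\{1\}}$ respectively, so they kill $K[p_0]\cap K[p_1]$. For $x\in NP$, the quadruples $(ux,1,1,f_2x)$ and $(ux,1,1,g_2x)$ thus lie in the derived subgroup of $\square Q$, and so does $(1,1,1,f_2(x)g_2(x)^{-1})$. By Lemma~\ref{closed}, $f_2(x)g_2(x)^{-1}$ belongs to $[Q]_2$. This is the Brown--Ellis denominator $[K[q_0],K[q_1]]\,[K[q_0]\cap K[q_1],Q_2]$.
\end{example}

\begin{remark}
The standing assumption of \cite[Section~5]{Ev} that there are enough projectives has not been used. It serves only to guarantee that presentations exist. Neither has the Birkhoff property been used: the proof applies to any choice of subobjects $[X]\subseteq X$ satisfying \eqref{natural}. Proposition~\ref{comparison} shows, moreover, that the $n$-th Hopf formula is functorial in the presented object.
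\end{remark}

\begin{remark}
The description of $[Q]_n$ in Lemma~\ref{closed} treats all $n$ directions alike. Hence $[Q]_n$ is unchanged by any permutation of the directions which turns $Q$ into an $n$-fold extension, and by \cite[Theorem~3.2]{Ev} every permutation does so. This recovers the symmetry of centralization \cite[Theorem~3.3]{Ev}, which played no part in the proof above.
\end{remark}

\end{document}
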